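\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathsf C}
\newcommand{\KK}{\mathsf K}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}

\begin{document}
\title{Coloured quivers of finite mutation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $m\geq 2$ we classify the $m$-coloured quivers with a finite class under Buan--Thomas mutation. This is the higher analogue of the theorem of Felikson, Shapiro and Tumarkin. For $m\geq3$ the connected examples with at least three vertices are the Dynkin, Euclidean and tubular classes, together with two further series. For $m=2$ there are also examples from bipartite quadrangulations of surfaces of every genus.
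\end{abstract}
\maketitle

\section*{Introduction}

Two classification theorems organize the combinatorics of quiver mutation. Fomin and Zelevinsky \cite{fz} showed that a connected quiver never acquires a multiple arrow under mutation precisely when it is mutation equivalent to a Dynkin quiver. Felikson, Shapiro and Tumarkin \cite{fst} determined all quivers with a finite mutation class. A connected one with at least three vertices either comes from a triangulated surface \cite{fost} or belongs to one of eleven exceptional classes.

Buan and Thomas \cite{bt} extended mutation to quivers whose arrows have colours in $\{0,\dots,m\}$, the classical case being $m=1$. Their rule describes mutation of tilting objects in $m$-cluster categories, and they expressed the hope that it would be useful for other higher Calabi--Yau categories. It has since been related to tilting of hearts \cite{kq} and to dualities of supersymmetric gauge theories \cite{fm}.

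The question of which coloured quivers have a finite mutation class was raised by Torkildsen \cite{to}. He answered it for the classes containing an acyclic quiver, extending the result of Buan and Reiten \cite{br} for $m=1$. The classes of types $A$, $D$ and $\widetilde A$ are described explicitly in \cite{gpq,gq,gr}. Graded quivers of $(m+2)$-angulated surfaces are studied in \cite{lz}, but in general these have loops or parallel arrows of different colours. We know of no classification beyond the acyclic classes.

In this paper we answer the question for all $m\geq2$. Our only standing assumption is the condition on triangles that Buan and Thomas use to show that their mutation algorithm is well defined. It holds automatically when mutation is induced by tilting spherical objects in a Calabi--Yau category.

The answer, Theorem~\ref{t:main}, depends on $m$. For $m=2$ surfaces of every genus occur, provided that they are quadrangulated in a bipartite way. For $m\geq3$ the only surfaces left are the disc, the annulus, the torus with one boundary component, and the surfaces glued from two polygons. The exceptional classes $X_6$ and $X_7$ of \cite{fst} have no counterpart. As a by-product we obtain the analogue of the theorem of Fomin and Zelevinsky.

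The proof makes no use of \cite{fst} or of a computer. Its main step is a rigidity property that fails for $m=1$: if a mutation-finite quiver has a double arrow of colour $0$, then it can branch only at the two ends of that arrow.

Section 1 fixes conventions, and section 2 states the classification. Section 3 contains the local analysis of mutation. In section 4 we realize the tubular classes by exceptional sequences, and in section 5 we add a vertex to a Dynkin quiver. The rigidity property is proved in section 6, and surfaces are treated in section 7. Section 8 completes the proof, and section 9 gives applications.

\section{Coloured quivers}

Fix $m\geq 2$. As in \cite{bt}, a \emph{coloured quiver} is a finite quiver without loops in which the $q_{xy}$ arrows from $x$ to $y$ have a common colour $c_{xy}\in\{0,\dots,m\}$. We require $q_{xy}=q_{yx}$, and $c_{xy}+c_{yx}=m$ when $q_{xy}>0$. If $q_{xy}>0$, we call $xy$ an \emph{edge} and $y$ a \emph{neighbour} of $x$. The edge, or the neighbour, is \emph{simple} if $q_{xy}=1$ and \emph{double} if $q_{xy}=2$. Subquivers are always full. An ordinary acyclic quiver is regarded as a coloured quiver by giving its arrows colour $0$ and adding opposite arrows of colour $m$.

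A \emph{chordless cycle} is an induced cycle of length $l\geq3$ in the underlying graph. Adding the colours along it in the two directions gives two \emph{colour sums}, with total $lm$. The smaller one is its \emph{weight}. The cycle is \emph{tight} if its weight is $m-1$, and \emph{loose} if its weight is a positive multiple of $m$. The \emph{triangle condition} says that every triangle is tight or loose. Equivalently, the colour sums of every triangle lie in $\{m-1,m,2m,2m+1\}$.

We use the form of mutation given in \cite[Section 10]{bt}. The \emph{position} of a neighbour $x$ at $j$ is $c_{jx}$, and $x$ \emph{wraps} under $\mu_j$ if this position is $0$. The mutation $\mu_j$ has three steps.
\begin{enumerate}
\item If $x$ wraps and $y$ is a neighbour of $j$ that does not, add $q_{jx}q_{jy}$ arrows $x\to y$ of colour $c_{jy}$, together with their opposites.
\item Cancel pairs of parallel arrows of different colours.
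\item Lower every position at $j$ by one, modulo $m+1$.
\end{enumerate}
(The algorithm in \cite{bt} also adds arrows between two wrapping neighbours, but these cancel each other.)

We call $Q$ \emph{consistent} if $Q$ and all its iterated mutations satisfy the triangle condition. This is the same as asking that the conclusion of \cite[Proposition 5.1]{bt} hold throughout the mutation class. Indeed, mutating at one vertex of a triangle until one of the other two has position $0$ does not change the colour sums, and then that conclusion is the triangle condition. We call $Q$ \emph{mutation-finite} if it is consistent and has a finite mutation class.

Mutation commutes with passing to subquivers and preserves connectedness. Hence subquivers inherit consistency and mutation-finiteness. We use the following result without further comment.

\begin{thm}[\cite{bt,to}]\label{t:acyclic}
Acyclic quivers are consistent. A connected acyclic quiver with at least three vertices is mutation-finite if and only if it is Dynkin or Euclidean.
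\end{thm}

\section{The classification}

Let $b$ be a vertex all of whose edges are simple and satisfy $c_{bx}\neq m$. To \emph{double} $b$ is to add a vertex $a$ with $q_{ab}=2$ and $c_{ab}=0$, and with $q_{ax}=1$ and $c_{ax}=c_{bx}+1$ for each neighbour $x$ of $b$.

A \emph{star} of type $(p_1,\dots,p_t)$ is a coloured tree with simple edges, made of a centre $b$ and $t$ arms with $p_1-1,\dots,p_t-1$ vertices. Doubling its centre gives a \emph{doubled star}. The doubled stars of types
$$(2,2,2,2),\qquad (3,3,3),\qquad (2,4,4),\qquad (2,3,6)$$
are called \emph{tubular}. They have $6$, $8$, $9$ and $10$ vertices.

We need two further series.
\begin{itemize}
\item[-] For $n\geq4$, take the acyclic quiver with arrows $b\to x_1\to\dots\to x_{n-2}$ and $b\to x_{n-2}$. Doubling $b$ gives $\CC_n$.
\item[-] For $3\leq n\leq m+2$, the quiver $\KK_n$ has vertices $1,\dots,n$, with $q_{xy}=2$ and $c_{xy}=y-x-1$ for all $x<y$.
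\end{itemize}

An \emph{angulation} $\Delta$ is a connected oriented surface obtained from finitely many oriented $(m+2)$-gons by gluing some pairs of sides. The glued pairs are the \emph{arcs}. The corners give \emph{marked points}, and those in the interior are \emph{punctures}. For sides $x,y$ of a polygon $P$, let $c_P(x,y)$ be the number of sides passed in going from $x$ to $y$ in the positive direction. The quiver $Q_\Delta$ has the arcs as vertices, and one arrow $x\to y$ of colour $c_P(x,y)$ for each polygon $P$ having $x$ and $y$ as sides. For a disc this is the construction of \cite[Section 11]{bt}, based on \cite{bm}. We call $\Delta$ \emph{bipartite} if its marked points can be painted black and white so that the two ends of every side differ.

A consistent quiver with at most two vertices is obviously mutation-finite. Our main result covers all other cases.

\begin{thm}\label{t:main}
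Let $Q$ be a connected $m$-coloured quiver with $n\geq3$ vertices.
\begin{itemize}
\item[(a)] For $m\geq3$, the quiver $Q$ is mutation-finite if and only if it is mutation equivalent to a Dynkin quiver, a Euclidean quiver, a tubular quiver, $\CC_n$ or $\KK_n$.
\item[(b)] For $m=2$, the quiver $Q$ is mutation-finite if and only if it is mutation equivalent to a Dynkin, Euclidean or tubular quiver, or $Q=Q_\Delta$ for a bipartite quadrangulation $\Delta$ that either has no punctures, or is closed with exactly two marked points.
\end{itemize}
\end{thm}

\medskip
{\bf Example: $n=4$, $m\geq 3$}

There are seven classes: $A_4$, $D_4$, $\widetilde A_{3,1}$, $\widetilde A_{2,2}$, $\CC_4$ and $\KK_4$ among the connected quivers with four vertices, and, if we also allow three vertices together with a double edge at every pair, $\KK_3$. Thus exactly six have four vertices. The quiver $\KK_3$ is the coloured version of the Markov quiver. The quiver $\KK_4$ has no counterpart for $m=1$, since a triangle has too few sides.

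\section{Triangles and cycles}

All quivers in this section are consistent. For neighbours $x,y$ of $j$, put $s_j(x,y)=q_{xy}$ if the triangle $jxy$ is tight, and $s_j(x,y)=-q_{xy}$ otherwise. For $0\leq r\leq m+1$, the neighbours that wrap in the course of $\mu_j^r$ are those with position less than $r$. We say that $\mu_j^r$ \emph{separates} $x$ from $y$ if exactly one of them wraps.

\begin{lemma}\label{l:switch}
Let $x,y$ be neighbours of $j$, with positions $p\leq p'$.
\begin{itemize}
\item[(a)] Suppose $xy$ is an edge. If $p=p'$, then $jxy$ is loose and $c_{xy}\in\{0,m\}$. If $p<p'$, then $c_{xy}$ is $p'-p-1$ or $p'-p$, according as $jxy$ is tight or loose.
\item[(b)] If $\mu_j^r$ separates $x$ from $y$, it replaces $s_j(x,y)$ by $q_{jx}q_{jy}-s_j(x,y)$. Otherwise it does not change the arrows between $x$ and $y$. In particular $\mu_j^{m+1}$ is the identity.
\end{itemize}
\end{lemma}
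\begin{proof}
The colour sum along $j,x,y$ is $m-(p'-p)+c_{xy}$, which gives (a). Suppose $x$ wraps in a single mutation and $y$ does not. The added arrows have colour $p'$. By (a), arrows $x\to y$ of colour $p'$ give a loose triangle before the mutation and a tight one afterwards, and for colour $p'-1$ it is the other way round. This gives (b).
\end{proof}

A mutation is \emph{harmless} if no neighbour wraps or all neighbours wrap. It then changes only the positions at the mutated vertex. If $j$ has exactly two neighbours $i,k$, harmless mutations and their inverses change $(c_{ij},c_{jk})$ into any other pair with the same sum. So in a quiver that is a chordless cycle, the colours can be \emph{redistributed} at will, keeping their sum.

\begin{lemma}\label{l:cycle}
\begin{itemize}
\item[(a)] Every chordless cycle is tight or loose.
\item[(b)] Let $j$ lie on a tight chordless cycle of length $l\geq4$. Some power of $\mu_j$ adds a chord, dividing the cycle into a tight triangle and a tight cycle of length $l-1$.
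\item[(c)] Suitable mutations at the vertices of a loose chordless cycle produce a multiple edge between two of them.
\end{itemize}
\end{lemma}
\begin{proof}
Orient a chordless cycle of length $l\geq4$ so that its colour sum is its weight $w$. Let $i,j,k$ be consecutive on it, with $c_{ij}+c_{jk}<m$. Separating $k$ from $i$ at $j$ creates a tight triangle with $c_{ik}=c_{ij}+c_{jk}$. It leaves a chordless cycle of length $l-1$ with colour sum $w$. This proves (b).

In general $w\leq lm/2\leq(l-2)m$, so we can redistribute to get $c_{ij}=c_{jk}=0$. By induction on $l$, the number $w$ is $m-1$, a positive multiple of $m$, or $(l-2)m+1$. The last value is too large, so (a) holds.

The same procedure shrinks a loose cycle to a loose triangle $ijk$. Redistribute so that $i$ and $k$ have different positions at $j$, and separate them. This gives (c).
\end{proof}

\begin{lemma}\label{l:parity}
Four pairwise adjacent vertices span an even number of tight triangles.
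\end{lemma}
\begin{proof}
Orient the triangles as the faces of a tetrahedron. Their colour sums total $6m$. Hence two of the sums lie in $\{m-1,m\}$ and two in $\{2m,2m+1\}$, and $m-1$ occurs as often as $2m+1$.
\end{proof}

\begin{lemma}\label{l:trees}
Any two colourings of a tree are mutation equivalent. So are any two doubled stars of the same type.
\end{lemma}
\begin{proof}
We connect them by harmless mutations and their inverses. This is clear for a single edge. It is also clear for a doubled star whose arms each consist of one vertex $x$, since $\mu_x^{\pm1}$ moves $c_{bx}$ through $\{0,\dots,m-1\}$.

Otherwise remove a leaf $x$, with neighbour $y$, and take a suitable sequence for the smaller quiver. Before each step at $y$, mutate at $x$ until it has the same position at $y$ as some other neighbour. The step then remains harmless. Finally adjust $c_{xy}$ by mutating at $x$.
\end{proof}

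\begin{lemma}\label{l:twins}
Let $Q$ be connected and mutation-finite, with at least three vertices. Then every edge is simple or double. If $ab$ is double and $x\neq a,b$, then $q_{xa}=q_{xb}$, and when these are non-zero the triangle $abx$ is tight.
\end{lemma}
\begin{proof}
Let $z=q_{ab}\geq2$, and let $x$ be adjacent to $a$ or $b$. We may assume $q_{xa}\geq q_{xb}$, and we restrict to $\{a,b,x\}$. Put $t_0=s_a(b,x)$ and $t_1=q_{xa}$, so that $t_1\geq|t_0|$ and $t_1>0$. After harmless mutations, $b$ and $x$ have different positions at $a$.

Now separate the two neighbours alternately at $a$ and at $b$. This produces tight triangles with edges of multiplicities $t_{i+1}=zt_i-t_{i-1}$. Since
$$t_{i+1}-t_i=(z-2)t_i+(t_i-t_{i-1}),$$
these are bounded only if $z=2$ and $t_0=t_1$.
\end{proof}

We call the ends of a double edge \emph{twins}. By the lemma, being equal or twins is an equivalence relation.

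A \emph{fork} at $j$ is a set of three simple neighbours of $j$ such that an even number of its three pairs form tight triangles with $j$. A vertex with a fork is a \emph{branch vertex}. There are two basic examples, both with simple edges only. A \emph{claw} is a subquiver of shape $D_4$, and its centre is a branch vertex. A \emph{diamond} consists of two tight triangles with a common edge whose remaining two vertices are not adjacent. Both ends of the common edge are branch vertices.

\begin{lemma}\label{l:fork}
Let $j$ be a branch vertex of a mutation-finite quiver.
\begin{itemize}
\item[(a)] Every simple neighbour of $j$ belongs to a fork at $j$.
\item[(b)] Every fork at $j$ forms, together with $j$, a claw or a diamond.
\item[(c)] Some power of $\mu_j$ turns this subquiver into a claw with centre $j$.
\end{itemize}
\end{lemma}
\begin{proof}
Among four simple neighbours, each pair lies in two triples. So an even number of the four triples are forks, which gives (a).

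Let $\{x,y,z\}$ be a fork, and restrict to $\{j,x,y,z\}$. By Lemma~\ref{l:twins}, the values of $s=s_j$ lie in $\{-1,0,1,2\}$. A power of $\mu_j$ replaces $s$ by $1-s$ on zero or two of the pairs, so it preserves the fork.

Suppose $s(x,y)=2$. Then $z$ is adjacent to both twins $x,y$ or to neither. By Lemma~\ref{l:parity}, the pairs $xz$ and $yz$ are both tight or both not tight, so we do not have a fork. It follows that a pair with $s=-1$ must have equal positions, since otherwise we could separate it.

Suppose $s(x,y)=-1$. If the pairs $xz$ and $yz$ are tight, separate $z$ from $x$ and $y$, so that neither is tight. Then either $z$ has the same position as $x$ and $y$, or its only neighbour is $j$ and we can arrange this by mutating at $z$. Mutate at $j$ until all three positions are $0$. By Lemma~\ref{l:switch}(a) and the triangle condition, the result is acyclic. It has four vertices and contains a triangle, so it is not mutation-finite. This proves (b).

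For (c), consider a diamond with tight triangles $jxy$ and $jyz$. If the position of $y$ is smaller than both other positions, or larger than both, then separating $y$ from $x$ and $z$ gives a claw. Otherwise we may assume $c_{jx}<c_{jy}<c_{jz}$. Harmless mutations at $x$ achieve $c_{xy}=0$ and $c_{jx}=c_{jy}-1$. One more mutation at $x$ removes the edge $jy$. It leaves the chordless cycle $j,x,y,z$ with colour sum $2m-1$, contrary to Lemma~\ref{l:cycle}(a).
\end{proof}

\section{Exceptional sequences}

Here we show that the tubular quivers are mutation-finite. For $m=1$ this is well known; see \cite{fst,fg}.

Let $K$ be an algebraically closed field, and $\mathcal H$ a hereditary abelian $K$-category with finite dimensional $\Hom$ and $\Ext$ spaces. Let $E=(E_1,\dots,E_n)$ be an exceptional sequence in $D^b(\mathcal H)$, so that $\RHom(E_x,E_x)=K$ and $\RHom(E_y,E_x)=0$ for $x<y$. Write $E_x=M_x[e_x]$ with $M_x\in\mathcal H$ indecomposable.

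We use the lemma of Happel and Ringel \cite{hr,len}: if $M,M'$ are indecomposable and $\Ext^1(M',M)=0$, then every non-zero map $M\to M'$ is a monomorphism or an epimorphism. If $x<y$ and $\Hom(M_x,M_y)\neq0$, it follows that $\Ext^1(M_x,M_y)$ is a quotient of $\Ext^1(M_y,M_y)$ or of $\Ext^1(M_x,M_x)$, and so vanishes. Hence $\RHom(E_x,E_y)$ is zero or concentrated in a single degree $d_{xy}$.

Call $E$ \emph{admissible} if all $d_{xy}$ lie in $\{1,\dots,m+1\}$. Then define $Q(E)$ by $q_{xy}=\dim\Ext^*(E_x,E_y)$ and $c_{xy}=d_{xy}-1$ for $x<y$. This follows the interpretation of coloured quivers as Ext-quivers in \cite{kq}.

\begin{proposition}\label{p:exc}
If $E$ is admissible, then $Q(E)$ is consistent. Every quiver in its mutation class is $Q(E')$ for an admissible $E'$ whose classes span the same subgroup of the Grothendieck group.
\end{proposition}
\begin{proof}
For $x>j$, let $L_jE_x$ be the cone of the evaluation map $\RHom(E_j,E_x)\otimes E_j\to E_x$. Recall from \cite{bo} that replacing $(E_j,E_{j+1})$ by $(L_jE_{j+1},E_j)$ gives an exceptional sequence, and that $L_j$ is fully faithful on the objects after $E_j$. Moreover $\RHom(L_jE_x,E_j)\simeq\RHom(E_j,E_x)^*[-1]$. For $j<x<y$ there is a triangle
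\begin{equation}\label{e:les}
\RHom(E_j,E_x)^*\otimes\RHom(E_j,E_y)[-1]\to\RHom(L_jE_x,E_y)\to\RHom(E_x,E_y)\to.
\end{equation}
Its middle term is concentrated in a single degree. If $jxy$ is a triangle of $Q(E)$, this forces $d_{jx}+d_{xy}-d_{jy}\in\{0,1\}$, which is the triangle condition.

The sequence $(L_1E_2,\dots,L_1E_n,E_1[-m-1])$ is admissible and has the same quiver as $E$. So it suffices to realize $\mu_1$. Order the vertices partially by the transitive closure of the relation $\RHom(E_x,E_y)\neq0$. Let $U$ be the set of $x\neq1$ lying weakly below some $y$ with $d_{1y}=1$.

We claim that every neighbour $x\in U$ of $1$ has $d_{1x}=1$. Suppose $d_{1x}\geq2$, and take a chain $x<\dots<x'<y$ of non-zero morphism complexes with $d_{1y}=1$, where possibly $x'=x$. We have $d_{uv}-(e_u-e_v)\in\{0,1\}$ whenever $d_{uv}$ is defined. Hence $e_x=\dots=e_y=e_1-1$, and the spaces
$$\Hom(M_1,M_y),\qquad\Ext^1(M_1,M_x),\qquad\Ext^1(M_{x'},M_y)$$
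are non-zero. A monomorphism $M_1\to M_y$ would make the second a quotient of $\Ext^1(M_y,M_x)=0$. An epimorphism would make the third a quotient of $\Ext^1(M_{x'},M_1)=0$. This proves the claim.

Reorder $E$ so that $U$ comes directly after $1$, and put
$$E'=\bigl((L_1E_x)_{x\in U},\ E_1[-1],\ (E_y)_{y\notin U\cup\{1\}}\bigr).$$
The objects $E_x$ that change are exactly those for which $x$ wraps. Let $x$ wrap and let $y\notin U\cup\{1\}$. If $y$ is a neighbour of $1$, the first term of \eqref{e:les} has dimension $q_{1x}q_{1y}$ and lies in degree $d_{1y}$. Since the middle term lies in one degree, it is obtained by adding these arrows and cancelling as many as possible. If $y$ is not a neighbour, nothing changes. The positions at $1$ drop by one modulo $m+1$. So $E'$ is admissible and $Q(E')=\mu_1Q(E)$.
\end{proof}

\begin{cor}\label{c:star}
Every doubled star is consistent. It is mutation-finite if and only if the underlying star is Dynkin or Euclidean.
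\end{cor}
\begin{proof}
Let $\mathcal H$ be the category of coherent sheaves on a weighted projective line of type $(p_1,\dots,p_t)$; see \cite{gl}. At the $i$-th weighted point, let $S_i$ be the simple sheaf with $\Hom(\mathcal O,S_i)\neq0$. Consider
$$\mathcal O[2],\quad \mathcal O(\vec c\,)[1],\quad (S_i,\tau S_i,\dots,\tau^{p_i-2}S_i)_{1\leq i\leq t}.$$
This is an admissible exceptional sequence. Its quiver is a doubled star of the given type, with $a$ and $b$ the first two objects. Consistency follows from Proposition~\ref{p:exc} and Lemma~\ref{l:trees}.

For the symmetrized Euler form $(\,,\,)$, the class $[E_a]+[E_b]$ is in the radical, and the Gram matrix of the objects other than $E_a$ is the Cartan matrix of the star. So the form is positive semidefinite if the star is Dynkin or Euclidean. Then $q_{xy}=|([E'_x],[E'_y])|\leq2$ throughout the mutation class, which is therefore finite. Conversely, the star is a subquiver, so Lemma~\ref{l:trees} and Theorem~\ref{t:acyclic} apply.
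\end{proof}

\section{Adding a vertex to a Dynkin quiver}

The next proof combines reflections at sources with the numbers game of Mozes \cite{mo}.

\begin{proposition}\label{p:game}
Let $Q$ be consistent, and suppose that $\Gamma=Q\setminus v$ is a connected Dynkin quiver. Then $Q$ is mutation equivalent to an acyclic quiver in which $\Gamma$ has been changed only by reorienting arrows.
\end{proposition}
\begin{proof}
Write $x\Rightarrow y$ if the path from $x$ to $y$ in the tree $\Gamma$ is directed. Call $x\in\Gamma$ \emph{marked} if it is a neighbour of $v$, and then put $c_x=c_{xv}$. Two marked vertices are \emph{consecutive} if no marked vertex lies between them.

If $x,y$ are consecutive, the cycle $v,x,\dots,y$ is chordless. Its colour sum is $m-(c_x-c_y)+m\beta$, where $\beta$ counts the arrows of the path that point backwards. Lemma~\ref{l:cycle}(a) gives the following.
\begin{itemize}
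\item[($*$)] If $x,y$ are consecutive and $c_x>c_y$, then either $c_x=c_y+1$ and $x\Rightarrow y$, or $(c_x,c_y)=(m,0)$ and not $x\Rightarrow y$.
\end{itemize}

A \emph{height function} assigns integers $h_x\equiv c_x \pmod{m+1}$ to the marked vertices, with $|h_x-h_y|\leq1$ for consecutive $x,y$. We show that one exists. The marked vertices bordering a component of the unmarked part of $\Gamma$ are pairwise consecutive. By ($*$), they can carry three different colours only if $m=2$. In that case the edge joining the component to a vertex of colour $1$ would have to point both ways. So they carry at most two colours, adjacent modulo $m+1$. Since $\Gamma$ is a tree, the local lifts of the colours can be glued. By ($*$), heights weakly decrease along directed paths.

Suppose $h$ is not constant. Let $H$ be its maximum, and $p$ the colour of the vertices of height $H$. Choose $j$ of height $H$ with no other marked vertex $x\Rightarrow j$. Mutate once at each proper ancestor of $j$, sources first. These mutations are harmless, and they make $j$ a source of $\Gamma$. Now apply $\mu_j$, which reverses the arrows of $\Gamma$ at $j$, and give $j$ the height $H-1$.

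If $p=0$, nothing else changes, and the number of vertices of height $H$ drops.

Suppose $p>0$. For each neighbour $k$ of $j$ in $\Gamma$, we add $q_{jv}$ arrows $k\to v$ of colour $p$, and cancel them against any arrows of colour $p-1$. If $k$ is then marked, give it height $H$ or $H-1$ according to its colour. Put $\lambda_x=(-1)^{H-h_x}q_{xv}$ for marked $x$, and $\lambda_x=0$ otherwise. The step has the effect
$$\lambda_j\mapsto-\lambda_j,\qquad \lambda_k\mapsto\lambda_k+\lambda_j .$$
This is the simple reflection at $j$ acting on the weight with coordinates $\lambda_x$. Since $\lambda_j>0$, it lowers $\lambda$ in the dominance order.

We check that $h$ is still a height function. Suppose $y,z$ are now consecutive with $h_z\geq h_y+2$. The path from $y$ to $z$ must meet a neighbour $k$ of $j$; take the first one. Before the mutation, $y$ was consecutive to $k$ or to $j$. Hence $k$ was marked with height $H-1$, and $h_y=H-2$, $h_z=H$. Either $z=k$, or $k$ is no longer marked and $z$ was consecutive to $k$. By ($*$) we must have $m=2$.
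\begin{itemize}
\item[-] If $p=2$, then before the mutation $k\Rightarrow y$, and $z=k$ or $z\Rightarrow k$. So now $z\Rightarrow y$ with $(c_z,c_y)=(2,0)$.
\item[-] If $p=1$, then now $(c_y,c_z)=(2,1)$, so $y\Rightarrow z$. Hence before the mutation $y\Rightarrow k$ with $(c_y,c_k)=(2,0)$.
\end{itemize}
Both cases contradict ($*$).

The Weyl group is finite, so after finitely many steps the height $H$ disappears. The minimum of $h$ never decreases. Therefore $h$ eventually becomes constant. Harmless mutations at $v$ then make every $c_x$ zero, and the quiver is acyclic.
\end{proof}

\begin{cor}\label{c:euclid}
The doubled star over a Dynkin diagram of type $D_k$ or $E_k$, centred at the trivalent vertex, is mutation equivalent to a Euclidean quiver of type $\widetilde D_k$ or $\widetilde E_k$ respectively.
\end{cor}
\begin{proof}
Orient the star away from $b$, and run the previous proof with $v=a$ and $h_x=c_x$. Then $H=p=m$, and $\lambda$ is the simple root at $b$. When the height $m$ has disappeared, $\lambda$ is an antidominant root, so it is minus the highest root. Thus $a$ is attached as in the extended Dynkin diagram.
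\end{proof}

\section{Double edges}\label{s:double}

Throughout this section $Q$ is connected and mutation-finite, and has a double edge $ab$ with $c_{ab}=0$. We call such an edge \emph{normalized}. Any double edge can be normalized by mutating at one of its ends. Put $Q^\circ=Q\setminus\{a,b\}$.

For a neighbour $x\in Q^\circ$ of $b$, Lemmas~\ref{l:twins} and~\ref{l:switch} give $c_{ax}=c_{bx}+1$. So $a$ and $b$ have consecutive positions at $x$. A power of $\mu_x$ that does not separate them preserves the normalized edge. If $xbj$ is a tight triangle with $j\in Q^\circ$, then $xaj$ is tight by Lemma~\ref{l:parity}. In that case some power of $\mu_x$ separates $j$ from both $a$ and $b$.

\begin{lemma}\label{l:shift}
Suppose all edges from $b$ to $Q^\circ$ are simple, and no two vertices of $Q^\circ$ form a tight triangle with $b$. Then $\mu_b$ followed by $\mu_a$ lowers every $c_{bx}$, for $x\in Q^\circ$, by one modulo $m$. It preserves $Q^\circ$, the normalized edge, and all multiplicities.
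\end{lemma}
\begin{proof}
Put $u_x=c_{bx}$. Below, $x$ denotes a neighbour with $u_x=0$, and $y$ one with $u_y>0$. The vertices $x$ wrap under $\mu_b$. Afterwards $x$, $b$ and $y$ have positions $0$, $1$ and $u_y+1$ at $a$, so the same vertices wrap under $\mu_a$. The result has $c_{ab}=0$, $c_{bx}=m-1$ and $c_{by}=u_y-1$.

Any original arrows $x\to y$ have colour $u_y$. The first mutation adds one more of this colour, and the second cancels it.
\end{proof}

We call this operation the \emph{shift}. For $m=1$ it does nothing, and this is where our argument departs from the classical case.

\begin{lemma}\label{l:pull}
Suppose the neighbours of $b$ in $Q^\circ$ are simple and pairwise non-adjacent. Let $x$ be one of them, with a unique neighbour $j$ in $Q^\circ$. Then mutations can be used to add simple edges $ja$ and $jb$, with $xbj$ tight, preserving the normalized edge and all other multiplicities.
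\end{lemma}
\begin{proof}
The edge $xj$ is simple by Lemma~\ref{l:twins}. Use the shift to make $c_{xa}\neq0$, and apply $\mu_x$. Neither $a$ nor $b$ wraps. Repeat until $j$ wraps.
\end{proof}

The next result is the key to the classification.

\begin{proposition}\label{p:key}
No vertex other than $a$ and $b$ is a branch vertex.
\end{proposition}
\begin{proof}
Suppose $j\neq a,b$ is a branch vertex, and let $j=v_0,v_1,\dots,v_r=b$ be a shortest path. We first reduce to the case where $j$ is a simple neighbour of $b$. Each reduction preserves the normalized edge.

Suppose $r\geq2$. The edge $jv_1$ is simple, since twins have the same neighbours. By Lemma~\ref{l:fork} we may assume that $j$ is the centre of a claw containing $v_1$. Restrict to the claw, the path and $a$.

If $r\geq3$, the only possible neighbours of a leaf of the claw are $j$ and $v_2$. Mutate at the leaves until they all have position $0$ at $j$. If an edge $jv_2$ appears on the way, then $r$ has decreased. If not, use harmless mutations at $j$ to make $c_{v_1j}\neq c_{v_1v_2}$, and separate $j$ from $v_2$ at $v_1$. In both cases $r$ decreases and the claw survives.

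If $r=2$, apply Lemma~\ref{l:pull} with $x=v_1$. The claw survives, and $j$ becomes a simple neighbour of $b$.

Suppose $r=1$ and $j$ is a twin of $b$. The vertices of a fork at $j$ are then simple neighbours of $b$. If the fork gives a diamond, one of them is a branch vertex, and we use it in place of $j$. If the fork gives a claw, choose a leaf $x$ and separate $j$ from $a$ and $b$ at $x$. The claw survives and $jb$ becomes simple.

So assume that $j$ is a simple neighbour of $b$. Choose a fork $\{b,x,y\}$ at $j$, and restrict to $\{a,b,j,x,y\}$. Let $e\geq0$ be minimal such that $\mu_j^e$ turns the fork into a claw.

We claim that $\mu_j^e$ does not separate $a$ from $b$. If it did, then $e-1=c_{ja}$, and by minimality one of $x,y$, say $x$, would have the same position as $a$. Then $jax$ is not a tight triangle, so by Lemmas~\ref{l:twins} and~\ref{l:parity} neither is $jbx$. But $\mu_j^e$ separates $x$ from $b$, and so makes $jbx$ tight, which is impossible in a claw.

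We may thus assume that $x$ and $y$ are adjacent only to $j$. Using the shift and mutations at $x$ and $y$, arrange that
$$c_{ja}=1,\qquad c_{jb}=2,\qquad c_{jx}=c_{jy}=0 .$$
Apply $\mu_j$ and then $\mu_x$. Now $b,y,j,x$ is a chordless cycle, with
$$c_{by}=m-2,\qquad c_{yj}=c_{jx}=0,\qquad c_{bx}=m-1 .$$
After $m-1$ shifts we have $c_{by}=m-1$ and $c_{bx}=0$. The cycle then has weight $2m-1$, contradicting Lemma~\ref{l:cycle}(a).
\end{proof}

\begin{lemma}\label{l:components}
Suppose $b$ is a branch vertex. Then $a$ is its only twin, and $Q^\circ$ has at least three components. Two neighbours of $b$ lie in the same component of $Q^\circ$ if and only if they form a tight triangle with $b$.
\end{lemma}
\begin{proof}
A fork at $b$ cannot give a diamond, since that has a second branch vertex in $Q^\circ$. So it gives a claw. A twin of $b$ in $Q^\circ$ would be the centre of a claw with the same leaves, so there is none.

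For neighbours $x,y\in Q^\circ$ of $b$, write $x\sim y$ if $x=y$ or $bxy$ is tight. As there is no diamond, this is an equivalence relation. It has at least three classes. Any two inequivalent neighbours belong to a claw, so they are not adjacent.

Suppose some path $x=v_0,v_1,\dots,v_r=y$ in $Q^\circ$ joins inequivalent neighbours. Choose an example with $r$ minimal, over all quivers as in the lemma. Then $r\geq2$, the path is induced, and its interior vertices are not neighbours of $b$. Take $z$ in a third class, and restrict to the path together with $a,b,z$. Apply Lemma~\ref{l:pull} to $x$. The claw with leaves $x,y,z$ survives, and $v_1\sim x$. So $v_1,\dots,v_r$ is a shorter example, a contradiction.
\end{proof}

\begin{proposition}\label{p:grow}
If $Q\setminus v$ is a doubled star with at least three arms, then $Q$ is mutation equivalent to a doubled star with at least three arms.
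\end{proposition}
\begin{proof}
Let $ab$ be the double edge of the doubled star. Put $Q'=Q\setminus a$, and let $\Gamma$ be the component of $Q^\circ$ containing $v$. By Lemma~\ref{l:components}, $Q'\setminus b$ has at least three components.

A mutation of $Q'$ at a vertex of $\Gamma$ affects only $\Gamma\cup\{b\}$, which stays connected. So after any sequence of such mutations, $b$ has neighbours in three different components. These are simple by Lemma~\ref{l:twins}, so $b$ remains a branch vertex. By Proposition~\ref{p:key}, applied to $Q'$, no such sequence gives a double edge in $\Gamma$. By Lemma~\ref{l:cycle}(c), $\Gamma$ has no loose chordless cycle.

Suppose $\Gamma$ has a tight chordless cycle of length at least $4$. The neighbours of $b$ in $\Gamma$ are pairwise adjacent, so at most two lie on the cycle. Apply Lemma~\ref{l:cycle}(b) repeatedly at its other vertices. This preserves the normalized edge and ends with a diamond in $\Gamma$, contrary to Proposition~\ref{p:key}. By Lemma~\ref{l:components}, a chordless cycle of $Q'$ through $b$ is a tight triangle.

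So all edges of $Q'$ are simple, and all its chordless cycles are tight triangles. In particular, the neighbours of $v$ in the tree $Q'\setminus v$ form a subtree. A path with three vertices in this subtree would give a diamond with $v$ as a branch vertex. Hence $v$ has one neighbour, or two adjacent neighbours.

In the first case $Q'$ is a tree with no branch vertex except $b$, so $Q$ is a doubled star. In the second case, separate the two neighbours at $v$, without separating $a$ from $b$. This inserts $v$ into an arm.
\end{proof}

\section{Angulations}

The \emph{dual graph} $G$ of an angulation $\Delta$ has the polygons as vertices and the arcs as edges. Consider a cycle of $G$ of length $l\geq1$, through distinct polygons $P_1,\dots,P_l$, entering $P_i$ by $x_{i-1}$ and leaving by $x_i$. Put
$$\sigma=\sum_i c_{P_i}(x_{i-1},x_i).$$
The sides counted by $\sigma$ form a closed path. We have $\sigma\in\{0,lm\}$ exactly when the cycle runs once around a puncture.

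Call the cycle \emph{flat} if $\sigma\in\{m,2m,\dots,(l-1)m\}$, and call $\Delta$ \emph{flat} if all its cycles are. For $l=1$ this excludes gluing a polygon to itself. For $l=2$ it says that $Q_\Delta$ has no parallel arrows of different colours.

Let $j$ be an arc between distinct polygons $A$ and $B$, with sides $(j,x_0,\dots,x_m)$ and $(j,y_0,\dots,y_m)$ in positive order. The \emph{flip} $\Delta'$ at $j$ replaces them by
$$A'=(j,x_1,\dots,x_m,y_0),\qquad B'=(j,y_1,\dots,y_m,x_0).$$
It rotates a diameter of the $(2m+2)$-gon $A\cup B$, and it preserves the marked surface. We call $\Delta$ \emph{totally flat} if all its iterated flips, including $\Delta$ itself, are flat.

A passage through $A\cup B$ contributes to $\sigma$ the number of sides of $A\cup B$ passed, modulo $m$. This gives the following observation.
\begin{itemize}
\item[($\dagger$)] Each cycle of the contracted graph $G/j$ lifts to a cycle for $\Delta$ and a cycle for $\Delta'$, and their values of $\sigma$ are congruent modulo $m$.
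\end{itemize}

\begin{lemma}\label{l:flip}
Let $\Delta$ be flat. Then $Q_\Delta$ satisfies the triangle condition, has no branch vertex, and determines $\Delta$. For the flip $\Delta'$ at $j$, all cycles of length at most $2$ are flat, and $Q_{\Delta'}=\mu_jQ_\Delta$.
\end{lemma}
\begin{proof}
Three pairwise adjacent arcs either are sides of one polygon and form a tight triangle, or form a cycle of $G$ and a loose triangle. So the simple neighbours of $j$ fall into two classes, those in $A$ and those in $B$, and a pair is tight with $j$ exactly when it lies in one class. Hence there is no fork at $j$, and the polygons can be read off from $Q_\Delta$.

An arc that is a side of both $A$ and $B$ has the same position in each. So neither $A'$ nor $B'$ is glued to itself, and the flip lowers all positions at $j$ by one. The arrows between two other arcs $x,y$ change only if one of them, say $x$, wraps and the other has position $p>0$.

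There are then $q_{jx}q_{jy}$ pairs consisting of an occurrence of $x$ and an occurrence of $y$ among the sides of $A$ and $B$. A pair within one polygon gives an arrow $x\to y$ of colour $p-1$ before the flip, and none after it. A pair in different polygons gives none before the flip, and one of colour $p$ after it. A third polygon can contain $x$ and $y$ only if both are simple neighbours of $j$. If they lie in different polygons of $j$, its arrow has colour $p$, by flatness. So no parallel arrows of different colours arise, and the result agrees with $\mu_j$.
\end{proof}

\begin{proposition}\label{p:surface}
Let $Q$ be connected, with at least three vertices. Then $Q$ is mutation-finite with no branch vertex anywhere in its mutation class if and only if $Q=Q_\Delta$ for a totally flat $\Delta$.
\end{proposition}
\begin{proof}
Sufficiency follows from Lemma~\ref{l:flip}, since all multiplicities in $Q_\Delta$ are at most $2$. For necessity we build the polygons from cliques, as in the classical recognition of line graphs.

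Since $j$ has no fork, forming a tight triangle with $j$ defines an equivalence relation on its simple neighbours, with at most two classes. Add empty classes to make exactly two. Joining each class to the twin class of $j$ gives two sets of pairwise adjacent vertices. In each set all triangles are tight, by Lemmas~\ref{l:twins} and~\ref{l:parity}.

The sets coming from non-empty classes are exactly the maximal sets with this property that contain $j$ and are not contained in a twin class. This description does not depend on the chosen vertex of the set. So these maximal sets, together with suitably many copies of the twin classes, form a family in which every vertex occurs twice, and $x,y$ occur together $q_{xy}$ times.

On each set of the family, $c_{xy}+1$ modulo $m+2$ is non-zero and antisymmetric, and it sums to zero around triangles. So the set labels distinct sides of an $(m+2)$-gon $P$, with $c_P(x,y)=c_{xy}$. Gluing sides with equal labels gives $\Delta$ with $Q=Q_\Delta$. Its cycles of length at most $3$ are flat, because every tight triangle lies in one polygon.

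A longer cycle of $G$ is a chordless cycle of $Q$ with simple edges. If it were tight, Lemma~\ref{l:cycle}(b) would produce a diamond in the mutation class. So it is loose, and $\Delta$ is flat.

It remains to show that a flip $\Delta'$ at $j$ is flat. By Lemma~\ref{l:flip} and the last paragraph, we need only consider cycles of length $3$. Such a cycle is flat by ($\dagger$) and the triangle condition, unless it passes from $A'$ to $B'$ through a twin $j'$ of $j$. In that case replacing $j'$ by $j$ gives a loose triangle, and Lemma~\ref{l:parity} shows that the original one is loose too.
\end{proof}

\begin{proposition}\label{p:two}
For $m=2$, an angulation is totally flat if and only if it is bipartite and either has no punctures, or is closed with exactly two marked points.
\end{proposition}
\begin{proof}
Paint the corners of each square alternately, compatibly along a spanning tree of $G$. The remaining gluings respect the painting exactly when all $\sigma$ are even. So $\Delta$ is flat if and only if it is bipartite and no cycle runs around a puncture.

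In a closed bipartite quadrangulation with two marked points, every square has two corners at each puncture. So no cycle of distinct squares runs around a puncture. Flips preserve the conditions of the proposition, and sufficiency follows.

Let $\Delta$ be totally flat, with a black puncture $o$. Suppose there is another black point. By connectedness, some square has one black corner at $o$ and the other at a point $o'\neq o$. Let $j$ be a side of this square at $o$. The three diameters of the hexagon around $j$ end at its three black corners, so one or two flips move the black end of $j$ to $o'$. This lowers the number of arc ends at $o$, and it cannot be repeated indefinitely.

So $o$ is the only black point. Every boundary component would contain a black point, so the surface is closed. The white points are then punctures, and by the same argument there is only one.
\end{proof}

\begin{proposition}\label{p:three}
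For $m\geq3$, the quivers of totally flat angulations with $n\geq3$ arcs are exactly those mutation equivalent to $A_n$, some $\widetilde A_{p,q}$, $\CC_n$ or $\KK_n$.
\end{proposition}
\begin{proof}
A \emph{hole} is a puncture or a boundary component. The \emph{rank} of $\Delta$ is the first Betti number of $G$; it equals $2g+h-1$ for genus $g$ and $h$ holes. A connected subgraph of $G$ defines an angulation, which inherits total flatness. The \emph{core} is obtained by deleting leaves of $G$ repeatedly. In rank $2$ it is a theta graph, a figure eight or a dumbbell.

For a theta graph, orient the three cycles as $12$, $23$, $31$, where $1,2,3$ are the three paths. Modulo $m$ the contributions of the bivalent polygons cancel, and each trivalent polygon contributes $\pm1$. Hence
\begin{equation}\label{e:theta}
\sigma_{12}+\sigma_{23}+\sigma_{31}\equiv
\begin{cases}0&\text{if there is one hole,}\\ \pm2&\text{if there are three holes}\end{cases}
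\pmod m .
\end{equation}

\smallskip\noindent STEP 1. \emph{No totally flat angulation has rank $2$ and three holes.}

By \eqref{e:theta}, it suffices to flip its core into a theta graph.

In a dumbbell, take the arc of the connecting path at a trivalent polygon. Flip it so as to separate the other two arcs of that polygon. This shortens the connecting path, or gives a figure eight or a theta graph.

In a planar figure eight, the arcs at the central polygon come in an order $j,y,y',x$, with $j,x$ on the first cycle. Let $x'$ be the next arc of that cycle after $j$. Flip $j$ until $y$ has wrapped but $y'$ has not. If $x'$ has not wrapped, we obtain a theta graph. If it has, we obtain a figure eight with a shorter first cycle. When the first cycle has length $2$ we have $x'=x$, which has not wrapped. So the process ends in a theta graph.

\smallskip\noindent STEP 2. \emph{A totally flat angulation with $k\geq3$ polygons has rank at most $2$.}

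Otherwise pass to a spanning subgraph of rank $3$, which has $k+2$ arcs. Call an arc \emph{mixed} if its ends lie at different holes. Cutting along a mixed arc lowers the number of holes by one, and cutting along any other arc raises it by one. By Step 1 there are two holes, and the mixed arcs are exactly those that are not bridges of $G$. This remains true after flips.

Every polygon has an even number of mixed sides. Cutting along a bridge gives two pieces with three holes in total, so one piece has a single hole and contains no mixed arc. In particular the mixed arcs form a connected graph of rank $3$, and some polygon $A$ has at least four mixed sides.

Let $j$ be an arc from $A$ to $B$. Let $\alpha\geq3$ and $\beta$ be the numbers of mixed sides of $A$ and $B$ other than $j$. They have the same parity. In $m+1$ flips of $j$, the pair $(\alpha,\beta)$ changes into $(\beta,\alpha)$, each entry moving by at most one at a time. Whenever both entries are even, $j$ is a bridge, so one entry is zero.

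If $\alpha,\beta$ are even, then $\beta=0$ and $\alpha\geq4$, and we pass through the forbidden pair $(2,\alpha-2)$. If they are odd and different, we again pass through a pair of positive even numbers. So $\alpha=\beta$ is odd, and $B$ also has at least four mixed sides. By connectedness this holds for all polygons. Hence $2(k+2)\geq4k$, contrary to $k\geq3$.

\smallskip\noindent STEP 3. \emph{Normal forms.}

With two polygons, flatness means that the arcs have the same relative positions in both. Flipping an arc moves it past the next side in each polygon. So we can make the arcs consecutive and obtain $\KK_n$.

Now let there be at least three polygons. Suppose a subgraph of $G$ is a path or a cycle, and an arc $v$ leads from one of its bivalent polygons to a new polygon. Flipping $v$ so as to separate the two arcs of the bivalent polygon inserts $v$ into the path or cycle. So in rank $0$ we can make $G$ a path, and in rank $1$ a cycle. By Lemma~\ref{l:trees}, or by redistributing colours, we obtain $A_n$ or $\widetilde A_{p,q}$.

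In rank $2$ there is one hole. By Lemma~\ref{l:cycle}(c) we may assume there is a normalized double edge $ab$. Then $a,b$ are consecutive sides of two polygons $A,B$. A dumbbell is planar, and so is a figure eight in which one cycle uses consecutive sides of the central polygon. So the core consists of $a$, $b$ and a path $x_1,\dots,x_r$ from $A$ to $B$. Insert all remaining arcs into this path as above. For an arc attached at $A$, separate $x_1$ from both $a$ and $b$, and similarly at $B$.

Now $r=n-2\geq2$, and $Q_\Delta$ is a loose cycle $b,x_1,\dots,x_r$ with $b$ doubled. Let its colour sum be $pm$, where $1\leq p\leq r$. Harmless mutations at the $x_i$ and their inverses redistribute the colours freely, subject to $c_{bx_1},c_{bx_r}\leq m-1$. If $p<r$, arrange that $c_{bx_1}=0$ and $c_{bx_r}=1$. The shift of Lemma~\ref{l:shift} then raises $p$ by one. So all these quivers are mutation equivalent, and $\CC_n$ is one of them.

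\smallskip\noindent STEP 4. \emph{The converse.}

The quivers $A_n$, $\widetilde A_{p,q}$, $\CC_n$ and $\KK_n$ come from flat angulations of the four kinds in Step 3. For $\CC_n$ the third cycle is flat by \eqref{e:theta}. Flips preserve flatness for two polygons and for the disc.

The annulus and the torus have no punctures, so for them flatness just means that $m$ divides every $\sigma$. For the annulus this is preserved by ($\dagger$). For the torus, $G/j$ has at least two cycles, so two cycles of the flip are flat by ($\dagger$). If there is a third, it is flat by \eqref{e:theta}.
\end{proof}

\section{Proof of the main result}

The quivers listed in Theorem~\ref{t:main} are mutation-finite by Theorem~\ref{t:acyclic}, Corollary~\ref{c:star} and Propositions~\ref{p:surface}--\ref{p:three}. Conversely, let $Q$ be connected and mutation-finite, with at least three vertices. There are two cases.

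\medskip\noindent CASE I. No quiver in the mutation class has a branch vertex. By Proposition~\ref{p:surface}, $Q$ is the quiver of a totally flat angulation. Propositions~\ref{p:two} and~\ref{p:three} show that it is in the list.

\medskip\noindent CASE II. Some quiver in the class has a branch vertex. By Lemmas~\ref{l:fork} and~\ref{l:trees}, after mutation $Q$ contains a Dynkin quiver of type $D_4$. We enlarge this subquiver one vertex at a time, keeping it connected. We claim that at each stage it can be mutated into a Dynkin quiver of type $D$ or $E$, or into a doubled star with at least three arms.

If we add a vertex to such a doubled star, the claim follows from Proposition~\ref{p:grow}. If we add one to a Dynkin quiver, Proposition~\ref{p:game} gives a mutation-finite acyclic quiver having a vertex with three neighbours. It has type $D$, $E$, $\widetilde D$ or $\widetilde E$. In the last two cases it is mutation equivalent to a doubled star with three arms, by Corollary~\ref{c:euclid} and Lemma~\ref{l:trees}. This proves the claim.

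So $Q$ is mutation equivalent to a Dynkin quiver, or to a doubled star with at least three arms. In the latter case the star is Dynkin or Euclidean, by Corollary~\ref{c:star}. If it is Dynkin, then $Q$ is of Euclidean type by Corollary~\ref{c:euclid}. If it is Euclidean, the doubled star is tubular. This completes the proof of Theorem~\ref{t:main}. \qed

\section{Applications}

We begin with the analogue of the finite type classification of \cite{fz}.

\begin{cor}
Let $Q$ be connected and consistent. No quiver in its mutation class has a multiple edge if and only if $Q$ is mutation equivalent to a Dynkin quiver.
\end{cor}
\begin{proof}
The simple representations of a Dynkin quiver, suitably ordered, form an admissible exceptional sequence with positive definite Euler form. Proposition~\ref{p:exc} then bounds all multiplicities by $1$.

For the converse, add one vertex at a time, using Proposition~\ref{p:game} and Theorem~\ref{t:acyclic}. A Euclidean quiver cannot arise, since it has a double edge in its class, by Lemma~\ref{l:cycle}(c) or Corollary~\ref{c:euclid}.
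\end{proof}

Next we count the classes for $m\geq3$. The invariant used below is familiar from the case $m=1$; see \cite{se}.

\begin{cor}
Let $m\geq3$. The types listed in Theorem~\ref{t:main}(a) give distinct mutation classes, where $\widetilde A_{p,q}$ is identified with $\widetilde A_{q,p}$. For $n\geq11$, the number of finite mutation classes of connected consistent quivers with $n$ vertices is $\lfloor n/2\rfloor+5$ if $n\leq m+2$, and $\lfloor n/2\rfloor+4$ otherwise.
\end{cor}
\begin{proof}
The classes of Proposition~\ref{p:three} are those without branch vertices. By Lemma~\ref{l:flip}, their marked surfaces and numbers of polygons are invariants, and these distinguish them. For $\widetilde A_{p,q}$, the two boundary components have $pm$ and $qm$ marked points.

For the other classes, give $V=\mathbb F_2^n$ the alternating form $\langle e_x,e_y\rangle=q_{xy}$, and let $t_x$ be the transvection along $e_x$. The mutation $\mu_j$ amounts to replacing $e_x$ by $t_je_x$ for each wrapping $x$. Take the orbits of the basis vectors under the group generated by the $t_x$, and let $\rho$ be the size of the image of their union in $V/\operatorname{rad}V$. Then $\rho$ is a mutation invariant.

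Doubling a vertex does not change $\rho$, and neither does adding the extending vertex to a Dynkin diagram. Counting classes of roots gives $\rho=3$ for $D_4$, $\rho=\binom k2$ for $D_k$ with $k\geq5$, and $\rho=36,63,120$ for $E_6,E_7,E_8$. The only coincidences are between $D_9$ and $E_6$ and between $D_{16}$ and $E_8$, and these occur for different $n$.
\end{proof}

For $m=2$, Mathews \cite{ma} showed that any two bipartite quadrangulations of an unpunctured surface with given black and white marked points are related by flips. So each such surface contributes a single class to Theorem~\ref{t:main}(b).

Finally we show that consistency is automatic for Ext-quivers in Calabi--Yau categories. Let $\mathcal D$ be an algebraic $(m+2)$-Calabi--Yau triangulated category over $K$, with finite dimensional total $\Ext$ spaces. Call a collection $S=(S_1,\dots,S_n)$ of spherical objects \emph{monochromatic} if, for $x\neq y$, the space $\Ext^*(S_x,S_y)$ is zero or lies in a single degree $c_{xy}+1\in\{1,\dots,m+1\}$. It then has a coloured quiver $Q(S)$.

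The \emph{tilt} at $j$ replaces $S_j$ by $S_j[-1]$, and applies the spherical twist \cite{st} along $S_j$ to those $S_x$ with $c_{jx}=0$. For the simple objects of a heart this is simple tilting, as in \cite{kq}.

\begin{cor}
Suppose all iterated tilts of $S$ are monochromatic, and $Q(S)$ is connected with at least three vertices. Then the tilts have only finitely many quivers if and only if $Q(S)$ appears in Theorem~\ref{t:main}.
\end{cor}
\begin{proof}
The twist is an autoequivalence. So the tilt preserves the extensions between two twisted objects, and it lowers the positions at $j$ by one. If $x$ wraps and $y$ does not, the triangle \eqref{e:les} holds with the twist in place of $L_j$. It shows that the tilt induces $\mu_j$. It also shows that $c_{xy}\in\{c_{jy}-1,c_{jy}\}$ whenever $jxy$ is a triangle.

Tilts at $j$ in which neither $x$ nor $y$ wraps preserve the colour sums of $jxy$. So this triangle is tight or loose if $x$ and $y$ have different positions at $j$. If their positions are equal, tilt at $j$ until both are $0$. Then $j$ has position $m$ at both $x$ and $y$. One of $c_{xy},c_{yx}$ differs from $m$, so the previous case applies at $x$ or at $y$. Hence $Q(S)$ is consistent, and Theorem~\ref{t:main} applies.
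\end{proof}

\end{document}
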